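\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\po}{{\hspace*{-1ex}}{\bf .  }}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{A short proof of the cone theorem for minimal\\
submanifolds with nullity in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer, Kasioumis, Savas-Halilaj and Vlachos proved that a complete minimal
three-dimensional submanifold of $\Hy^n$ with nontrivial relative nullity and
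scalar curvature bounded from below is totally geodesic or a generalized cone.
We derive their theorem from Simons' inequality and a single application of the
Omori--Yau maximum principle. No analysis of the set of totally geodesic points
is needed.
\end{abstract}

This note concerns complete minimal submanifolds of space forms whose second
fundamental form has a kernel of codimension at most two at every point.
Dajczer, Kasioumis, Savas-Halilaj and Vlachos studied them in Euclidean space
\cite{dksv1}, in the sphere \cite{dksv2} and in hyperbolic space \cite{dksv3}.
Our purpose is to give a short proof of the main result of the last paper, which
characterizes the following examples.
\vspace{1ex}

Let $Q\subset\Hy^n$ be an equidistant hypersurface, that is, a component of the
set of points at a fixed positive distance from a totally geodesic hypersurface.
Let $\eta$ be a unit normal field of $Q$.
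\vspace{1ex}

\noindent{\bf Definition}: Given an immersed surface $g\colon L^2\to Q$, we call
$$
(x,t)\in L^2\times\R\mapsto\exp_{g(x)}\big(t\,\eta(g(x))\big)\in\Hy^n,
$$
with the induced metric, the \emph{generalized cone} over $g$.

\begin{theorem}[\cite{dksv3}]\po\label{main}
Let $M^3$ be a complete Riemannian manifold whose scalar curvature is bounded
from below, and let $f\colon M^3\to\Hy^n$ be a minimal isometric immersion whose
index of relative nullity is everywhere positive. If $f$ is not totally geodesic,
then it is the generalized cone over a complete minimal surface of bounded Gauss
curvature in an equidistant hypersurface of $\Hy^n$.
\end{theorem}

Hypersurfaces of $\Hy^4$ had been treated earlier, by Hasanis, Savas-Halilaj and
Vlachos \cite{hsv} in the absence of totally geodesic points and by
Savas-Halilaj \cite{sh} without that restriction. In arbitrary codimension the
only proof we know is the one in \cite{dksv3}, and it has two stages. First, the
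relative nullity distribution is extended across the totally geodesic points.
This uses the stratification of real analytic sets, the Cauchy--Kowalewsky
theorem for the Gauss map and a removable singularity theorem for harmonic maps.
Second, the two components of the splitting tensor, which are harmonic
functions, are controlled by two applications of the Omori--Yau principle and by
Yau's gradient estimate.

Here the first stage disappears and the second takes a few lines. Where the
second fundamental form $\a$ is not zero, the splitting tensor is, up to sign,
multiplication by a complex number $z=\tanh(s+i\tau)$ with $|\tau|<\pi/2$. The
bounded function $\tau$ is constant along the nullity leaves and satisfies
$\Delta\tau=2\,\mathrm{Im}\,z$. We show that it vanishes by applying the
Omori--Yau principle to
$$
\tau^2+\varepsilon\log\|\a\|^2
$$
and letting $\varepsilon\to0$. The logarithm serves two purposes. It keeps the
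maximizing sequence off the totally geodesic points, and its derivative along the
leaves forces $\mathrm{Re}\,z\to0$, in which limit the equation for $\tau$ reads
$\Delta\tau=2\tan\tau$.

The first order equations for $z$ come from the papers just quoted, and are
proved again below. The function $\tanh s$ also occurs in \cite{dksv3}, where it
is called $\psi$. Adding a small multiple of a logarithm in order to disregard an
exceptional set is a classical device of potential theory. What this note
contributes is the use of $\tau$ and its combination with $\log\|\a\|^2$.

\section{Preliminaries}

Manifolds are assumed to be connected, and $\Hy^n$ is viewed as a sheet of the
hyperboloid $\<y,y\>=-1$ in Lorentzian space $\Lo^{n+1}$. Throughout,
$f\colon M^3\to\Hy^n$ is a minimal isometric immersion with normal bundle $N_fM$
and second fundamental form $\a$, and we write $S=\|\a\|^2$. The kernel $\D(x)$
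of $\a$ at $x$ is the \emph{relative nullity subspace}, and its dimension is the
\emph{index of relative nullity}.

By the Gauss equation, the scalar curvature of $M^3$ equals $-6-S$ and the Ricci
curvature is at least $-2-S$. Under the hypotheses of Theorem \ref{main} it
follows that $S$ is bounded and that the Ricci curvature is bounded from below.
By the Codazzi equation and minimality, the tensor $(\n_X\a)(Y,Z)$ is totally
symmetric and traceless.

We quote three classical results. The first is that minimal submanifolds of
$\Hy^n$ are real analytic \cite{mo}. The second is Simons' inequality
\cite{si,cdk}, which for a minimal $M^3$ in $\Hy^n$ gives
\be\label{simons}
\Delta S\geq 2\|\n\a\|^2-6S-4S^2.
\ee
The third is the maximum principle of Omori and Yau, in the following form.

\begin{proposition}\po\label{oy}
Let $M$ be complete with Ricci curvature bounded from below. Let
$\varphi\colon M\to[-\infty,\infty)$ be continuous, bounded from above, and
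smooth on the set $U=\{\varphi>-\infty\}\neq\emptyset$. Then there are points
$x_j\in U$ with
$$
\varphi(x_j)\to\sup\varphi,\qquad\|\n\varphi(x_j)\|\to0
\qquad\text{and}\qquad\limsup\Delta\varphi(x_j)\leq0.
$$
\end{proposition}

\proof For $U=M$ this is the usual statement \cite{om,yau}. In general, apply
that statement to $\chi\circ\varphi\in C^\infty(M)$, where $\chi$ is smooth and
nondecreasing, is constant below $\sup\varphi-2$ and is the identity above
$\sup\varphi-1$.\qed

We also record some linear algebra. Let $J$ be a rotation by a right angle of a
Euclidean plane, and let $\beta$ be a bilinear form on this plane with values in
a Euclidean space. Evaluating on an orthonormal basis, one sees that
$\beta^J=\beta(J\,\cdot\,,\,\cdot\,)$ satisfies
\be\label{J1}
\|\beta^J\|=\|\beta\|\quad\text{and}\quad\<\beta^J,\beta\>=0,
\ee
and that
\be\label{J2}
\beta(JX,Y)=\beta(X,JY)\quad\text{if $\beta$ is symmetric and traceless.}
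\ee

\section{Generalized cones}

The next criterion recognizes a generalized cone from an arbitrarily small open
piece of it.

\begin{proposition}\po\label{cone}
Let $M^3$ be complete and let $f\colon M^3\to\Hy^n$ be minimal with $S$ bounded.
Suppose that a fixed unit spacelike vector $\xi\in\Lo^{n+1}$ is orthogonal to
$N_fM$ on a nonempty open subset of $M^3$. Then $f$ is the generalized cone over
a complete minimal surface of bounded Gauss curvature in an equidistant
hypersurface.
\end{proposition}

\proof By analyticity, $\xi$ is orthogonal to $N_fM$ everywhere. Define
$r\in C^\infty(M)$ by $\sinh r=\<f,\xi\>$ and let $T=\n r$. Then
\be\label{xi}
\xi=\cosh r\,f_*T-\sinh r\,f.
\ee
Taking norms gives $\|T\|=1$, and the $N_fM$-component of the derivative of
\eqref{xi} gives $\a(T,\cdot\,)=0$. Since $T$ is a gradient of unit length, its
integral curves are geodesics, and since $\a(T,T)=0$ they are mapped by $f$ to
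geodesics. They are defined on all of $\R$, and $r$ increases along them at unit
rate. Hence the flow of $T$ yields a diffeomorphism
$\Phi\colon L^2\times\R\to M^3$, where $L^2=r^{-1}(1)$. The surface $L^2$ is
complete because it is a closed subset of $M^3$.

The immersion $g=f|_{L^2}$ takes values in the equidistant hypersurface
$Q=\{y\in\Hy^n:\<y,\xi\>=\sinh1\}$, which has curvature $c=-1/\cosh^21$ and unit
normal $\eta(y)=(\xi+y\sinh1)/\cosh1$. By \eqref{xi} we have $f_*T=\eta\circ g$
along $L^2$, so $f\circ\Phi$ is the generalized cone over $g$. The normal bundle
of $g$ in $Q$ is the restriction of $N_fM$, and its second fundamental form is
the restriction of $\a$ to $T^\perp$. Therefore $g$ is minimal, and its Gauss
curvature $c-S/2$ is bounded.\qed

\section{The proof of Theorem \ref{main}}

From now on $f$ is as in Theorem \ref{main} and is not totally geodesic. We work
on the nonempty open set $U=\{S>0\}$. A nonzero traceless symmetric form cannot
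have a kernel of codimension one, so $\D$ is a smooth line bundle over $U$.

Take a local orthonormal frame $e_1,e_2,e_3$ such that $e=e_3$ spans $\D$. We
make $\D^\perp$ a complex line bundle by letting $i$ act as the rotation $J$ with
$Je_1=e_2$. A superscript $h$ denotes projection onto $\D^\perp$. The induced
connection $\n^h$ on this plane bundle is metric, and hence commutes with $J$.
Let $\beta_k$ be the restriction of $\n_{e_k}\a$ to $\D^\perp\times\D^\perp$.

Differentiating $\a(e,\cdot\,)=0$ and using the Codazzi equation, we find that
\be\label{cod}
(\n_e\a)(X,Y)=(\n_X\a)(e,Y)=-\a(\n_Xe,Y)\quad\text{for all }X,Y\in TM.
\ee
The choice $Y=e$ shows that $\n\a$ vanishes whenever two of its arguments are
$e$. In particular, each $\beta_k$ is symmetric and traceless. The choice $X=e$
then gives $\n_ee\in\D\cap\D^\perp$, that is, $\n_ee=0$.

The content of our first lemma is found in \cite{dksv3}, with the opposite sign
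convention for $v$.

\begin{lemma}\po\label{first}
There is a smooth complex function $z=v+iu$ such that $\n_Xe=zX^h$ for all
$X\in TM$. It satisfies
\be\label{eqs}
e(z)=1-z^2,\qquad e_2(z)=i\,e_1(z)\qquad\text{and}\qquad e(S)=-2vS.
\ee
\end{lemma}

\proof Define an endomorphism of $\D^\perp$ by $BX=\n_Xe$. By \eqref{cod} we have
$\beta_3=-\a(B\,\cdot\,,\,\cdot\,)$. Applying \eqref{J2} to $\beta_3$ and then to
$\a$ gives
$$
\a(BJX,Y)=\a(BX,JY)=\a(JBX,Y)\quad\text{for all }X,Y\in\D^\perp.
$$
Thus $B$ commutes with $J$, so it is multiplication by a complex function
$z=v+iu$. Now $\beta_3=-v\a-u\a^J$, and \eqref{J1} yields
$e(S)=2\<\beta_3,\a\>=-2vS$.

By the Gauss equation, $R(X,Y)e=\<X,e\>Y-\<Y,e\>X$. Computing the
$\D^\perp$-component of the left-hand side from $\n_Xe=zX^h$, we obtain
\begin{align*}
e_1&=\n^h_e(ze_1)-z[e,e_1]^h=e(z)e_1+z\n_{e_1}e=\big(e(z)+z^2\big)e_1,\\
0&=\n^h_{e_1}(ze_2)-\n^h_{e_2}(ze_1)-z[e_1,e_2]^h
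=\big(i\,e_1(z)-e_2(z)\big)e_1.
\end{align*}
These are the first two equations in \eqref{eqs}.\qed

Next we integrate \eqref{eqs} along the leaves. This is a standard step, and
\eqref{leaf} below is a special case of \cite[Proposition 1]{cfgms}.

\begin{lemma}\po\label{range}
The function $z$ takes values in
$\Omega=\C\smallsetminus\{a\in\R:|a|\geq1\}$.
\end{lemma}

\proof Given $x\in U$, let $\gamma\colon\R\to M^3$ be the geodesic with
$\gamma'(0)=e(x)$, and let $I$ be the component of $\gamma^{-1}(U)$ that contains
$0$. Since $\n_ee=0$, the curve $\gamma|_I$ is tangent to $\D$, and we may
continue the frame along it with $e=\gamma'$. By \eqref{eqs}, the function
$p(t)=\exp\int_0^tz\circ\gamma$ satisfies $p''=p$, and $(S\circ\gamma)|p|^2$ is
constant. Hence
\be\label{leaf}
S(\gamma(t))\,|\cosh t+z(x)\sinh t|^2=S(x)>0\quad\text{for all }t\in I.
\ee
At a finite endpoint of $I$ the left-hand side would tend to zero, so $I=\R$.
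Since $S$ is bounded, $\cosh t+z(x)\sinh t$ is bounded away from zero on $\R$.
But this function has a zero if $z(x)$ is real with $|z(x)|>1$, and it equals
$\exp(\pm t)$ if $z(x)=\pm1$.\qed

The hyperbolic tangent maps the strip $|\mathrm{Im}\,w|<\pi/2$ biholomorphically
onto $\Omega$. We can therefore write $z=\tanh w$, where
$$
w=s+i\tau=\tfrac12\big(\log(1+z)-\log(1-z)\big)\quad\text{and}\quad|\tau|<\pi/2.
$$
A change of frame replaces $z$ by $\pm z$ or $\pm\bar z$, and acts in the same
way on $w$. Consequently $\tau^2$, $u\tau$ and $v^2$ are well defined smooth
functions on all of $U$. At points where $|v|<1$ we have
$$
2\tau=\arctan\frac{u}{1+v}+\arctan\frac{u}{1-v},
$$
so $\tau$ has the sign of $u$ and $|\tau|\leq|u|/(1-v^2)$. Thus
\be\label{utau}
u\tau\geq(1-v^2)\tau^2\quad\text{wherever }|v|<1.
\ee

\begin{lemma}\po\label{tau}
The function $\tau$ satisfies $e(\tau)=0$ and $\Delta\tau=2u$.
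\end{lemma}

\proof Since $dw=dz/(1-z^2)$, we get $e(w)=1$ and $e_2(w)=i\,e_1(w)$ from
\eqref{eqs}. In real terms,
\be\label{cr}
e(s)=1,\qquad e(\tau)=0,\qquad e_1(\tau)=-e_2(s),\qquad e_2(\tau)=e_1(s).
\ee
Let $\omega_1,\omega_2,\omega_3$ be the dual coframe. From $\n_Xe=zX^h$ we have
$d\omega_3=2u\,\omega_1\wedge\omega_2$, and from \eqref{cr} we have
$$
*d\tau=e_1(\tau)\,\omega_2\wedge\omega_3+e_2(\tau)\,\omega_3\wedge\omega_1
=\omega_3\wedge ds.
$$
Therefore
$d{*}d\tau=d\omega_3\wedge ds=2u\,\omega_1\wedge\omega_2\wedge\omega_3$.\qed

The last lemma combines \eqref{simons} with a refined Kato inequality, in the
manner of Schoen, Simon and Yau \cite{ssy}. Because of the nullity, the constant
is the one familiar from minimal surfaces.

\begin{lemma}\po\label{log}
On $U$ we have $\Delta\log S\geq-6-4S$.
\end{lemma}

\proof For $X,Y\in\D^\perp$, the symmetry of $\n\a$ and \eqref{J2} give
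$$
\beta_2(X,Y)=(\n_Y\a)(Je_1,X)=(\n_Y\a)(e_1,JX)=\beta_1(JX,Y).
$$
By \eqref{J1}, the forms $\beta_1$ and $\beta_2$ are orthogonal and have the same
norm. Sorting the components of $\n\a$ by the number of arguments equal to $e$,
we find $\|\n\a\|^2=2\|\beta_1\|^2+3\|\beta_3\|^2$. Bessel's inequality for
$\beta_1,\beta_2$ and the Cauchy--Schwarz inequality for $\beta_3$ now give
$$
\|\n S\|^2=4\sum_{k=1}^3\<\a,\beta_k\>^2
\leq4S\big(\|\beta_1\|^2+\|\beta_3\|^2\big)\leq2S\|\n\a\|^2.
$$
It remains to insert this and \eqref{simons} into
$\Delta\log S=\Delta S/S-\|\n S\|^2/S^2$.\qed

\noindent\emph{Proof of Theorem \ref{main}:}
Set $S_0=\sup S$ and $C=6+4S_0$. For $\varepsilon>0$ define
$$
\varphi=\tau^2+\varepsilon\log S\ \text{ on }U,\qquad
\varphi=-\infty\ \text{ on }M^3\smallsetminus U.
$$
Since $\tau^2$ and $S$ are bounded, $\varphi$ is a continuous map into
$[-\infty,\infty)$ and is bounded from above. Let $x_j\in U$ be the points given
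by Proposition \ref{oy}. By Lemmas \ref{first}, \ref{tau} and \ref{log}, on $U$
we have
$$
e(\varphi)=-2\varepsilon v\qquad\text{and}\qquad
\Delta\varphi\geq4u\tau-\varepsilon C.
$$
The first relation shows that $v^2(x_j)\to0$. The second, together with
\eqref{utau}, then shows that $\limsup\tau^2(x_j)\leq\varepsilon C/4$. Hence, for
every $x\in U$,
$$
\tau^2(x)+\varepsilon\log S(x)\leq\sup\varphi=\lim\varphi(x_j)
\leq\varepsilon\,(C/4+\log S_0).
$$
Letting $\varepsilon\to0$ with $x$ fixed, we conclude that $\tau=0$ on $U$.

On a connected open subset of $U$ that carries a frame we now have $z=\tanh s$,
and $\n s=e$ by \eqref{cr}. The $\Lo^{n+1}$-valued map
$$
\xi=\cosh s\,f_*e-\sinh s\,f
$$
is unit spacelike and orthogonal to $N_fM$. The derivative of $f_*e$ in a
direction $X$ is $f_*\n_Xe+\<X,e\>f$, and therefore
\begin{align*}
d\xi(e_k)&=(\cosh s\tanh s-\sinh s)f_*e_k=0,\qquad k=1,2,\\
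d\xi(e)&=(\sinh s\,f_*e+\cosh s\,f)-(\cosh s\,f+\sinh s\,f_*e)=0.
\end{align*}
Thus $\xi$ is constant, and the theorem follows from
Proposition \ref{cone}.\qed

\end{document}
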